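\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Blowup and decay near the De Gregorio model]
{A Short Proof of Self-Similar Blowup and Decay for the Slightly Perturbed De Gregorio Model on $S^1$}
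\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Chen proved that for $a$ near $1$ the equation $\om_t+au\om_x=u_x\om$, $u_x=H\om$, on the circle has a self-similar profile near $-\sin x$ that is stable under odd perturbations. Nearby solutions blow up in finite time if $a<1$ and decay like $t^{-1}$ if $a>1$. We give a short, self-contained proof of these results with all their quantitative estimates. A single weighted $H^1$ inequality yields both the profile, through Brouwer's theorem, and its stability. The weighted $H^2$ energy estimates and the time-differentiation argument of the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\om_t=\om H\om$ of Constantin, Lax and Majda \cite{CLM} isolates, in one dimension, the vortex stretching mechanism of the 3D Euler equations. De Gregorio \cite{DG} restored the advection term, and Okamoto, Sakajo and Wunsch \cite{OSW} gave it an adjustable strength $a$. The result is the gCLM model
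\begin{equation}\label{eq:DG}
\om_t+au\om_x=u_x\om,\qquad u_x=H\om .
\end{equation}
We consider it on $S^1=\mathbb R/2\pi\mathbb Z$ in the gauge $u(0,t)=0$. The Hilbert transform is then given by $He^{ikx}=-i\sgn(k)e^{ikx}$.

On the real line, blowup was proved by Castro and C\'ordoba \cite{CC} for $a<0$, by Elgindi and Jeong \cite{EJ} for small $a>0$, and by Chen, Hou and Huang \cite{CHH} for $a=1$. Huang, Qin, Wang and Wei \cite{HQWW} constructed self-similar profiles for every $a\le1$, and Huang and Li \cite{HL} recently showed that they arise from smooth data.

On the circle, the value $a=1$ is a threshold. For this value, Jia, Stewart and \v Sver\'ak \cite{JSS} proved that the equilibrium $-\sin x$ is stable, and Lei, Liu and Ren \cite{LLR} found a weighted norm in which the linearized equation is dissipative. For a range of $a<1$, Lushnikov, Silantyev and Siegel \cite{LSS} observed numerically a blowup of the form $f(x)/(T-t)$. Chen \cite{Chen} then proved that solutions starting near $-\sin x$ blow up in this way when $a$ is slightly below $1$, and decay when $a$ is slightly above $1$.

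Recently, Hou, Qin and Song \cite{HQS1,HQS2} treated the circle without assuming that $a$ is near $1$. They construct periodic blowup profiles for $0.7341\ldots\le a<1$ by Schauder's theorem, and obtain convergence to them for data chosen by a finite-dimensional selection. They also prove by a moment argument that $-\sin x$ blows up for every $0<a<1$, which is the quickest route to the bare existence of a singularity. Their main theorems do not give convergence for a full neighborhood of data, or the decay for $a>1$. For these statements we know of no proof other than that of \cite{Chen}.

In this paper we give a simpler proof of all three theorems of \cite{Chen}.

\subsection{Main results}

The space $\cH$ below comes from \cite{LLR}, and $X$ from \cite{Chen}.

\begin{definition}[Weighted norms and spaces]
Let $\rho=(\sin\frac x2)^{-2}$ and
\[
\|f\|_{\cH}^2=\frac1{4\pi}\int_{-\pi}^{\pi}f_x^2\,\rho\,dx,\qquad
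\|f\|_X^2=\|f\|_{\cH}^2+\int_{-\pi}^{\pi}f_{xx}^2\cos^2\frac x2\,dx,
\]
where $f_{xx}$ is the weak derivative on $(-\pi,\pi)$. The spaces $\cH$ and $X$ consist of the $f\in H^1(S^1)$ with $f(0)=0$ for which the corresponding norm is finite.
\end{definition}

The first theorem provides the profiles.

\begin{thm}[Chen]\label{thm:profile}
There is an absolute constant $\delta_1>0$ such that for $|a-1|<\delta_1$, equation \eqref{eq:DG} has a solution $\om_a(x)/(1+c_at)$ with $\om_a$ odd and
\begin{equation}\label{eq:err}
\|\om_a+\sin x\|_X\les|a-1|,\qquad |c_a-(a-1)|\le\min\big(C|a-1|^2,\tfrac12|a-1|\big).
\end{equation}
Thus this solution blows up at $T=-1/c_a$ if $a<1$, equals $-\sin x$ if $a=1$, and is global and $O(t^{-1})$ if $a>1$. Furthermore $|H\om_a(\pi)+1|<\frac1{10}$, and the number
\[
\alpha(a)=\frac{c_a+(1-a)H\om_a(\pi)}{aH\om_a(\pi)}
\]
satisfies $|\alpha(a)-2(1-a)|\le\min(C|a-1|^2,\frac12|a-1|)$, so it has the sign of $1-a$. If $a>1$, then $\om_a\notin C^{\alpha}$ for $1+\alpha(a)<\alpha<1$. If $a<1$, then $\om_a\in C^1\setminus C^{1,\alpha}$ for $\alpha(a)<\alpha<1$.
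\end{thm}

The second theorem says that they attract all nearby odd solutions.

\begin{thm}[Chen]\label{thm:stability}
There are absolute constants $\delta_2\in(0,\delta_1)$ and $\delta_3>0$ with the following property. Let $\om$ be the solution of \eqref{eq:DG} with odd initial data $\om_0$, where $\|\om_0+\sin x\|_{\cH}<\delta_3$.

\textup{(a)} If $1-\delta_2<a<1$, then $\om$ blows up at a finite time $T\ge\frac1{2|a-1|}$, and
\[
\|\om(t)-\lam(t)^{-1}\om_a\|_{\cH}\le\lam(t)^{\frac1{4|a-1|}}\|\om_0-\om_a\|_{\cH}
\]
for a decreasing function $\lam\le1$ with $\lam(t)/(T-t)\to-c_a>0$ as $t\to T$. This applies in particular to the smooth data $\om_0=-\sin x$.

\textup{(b)} If $1<a<1+\delta_2$, then $\om$ is global, $\|\om(t)\|_{H^1}=O(t^{-1})$, and
\[
\|\om(t)-\lam(t)^{-1}\om_a\|_{\cH}\le\lam(t)^{-\frac1{4|a-1|}}\|\om_0-\om_a\|_{\cH}
\]
for an increasing function $\lam\ge1$ with $\lam(t)/t\to c_a>0$ as $t\to\infty$. The number $\gamma(a)=|(a-1)H\om_a(\pi)|/c_a$ satisfies $|\gamma(a)-1|\les|a-1|$. If also $\om_0\in H^s$ with $s>\frac32$, then for $0<\gamma\le\gamma(a)$ and $t>0$,
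\[
t^{\gamma}|\om_{0,x}(\pi)|\les_{a,\gamma}|\om_x(\pi,t)|\le\|\om_x(t)\|_{L^\infty}\les_s\|\om(t)\|_{H^s}.
\]
\end{thm}

The third theorem assumes no symmetry.

\begin{thm}[Chen]\label{thm:weak}
There are absolute constants $\delta_4,\delta_5>0$ with the following property. Let $0<|a-1|<\delta_4$, $\|\om_0+\sin x\|_{\cH}<\delta_5$ and $\int_{S^1}\om_0=0$. Then the solution of \eqref{eq:DG} satisfies
\[
\|\om(t)+\lam(t)^{-1}\sin x\|_{\cH}<2\lam(t)^{-1}\delta_5
\]
throughout its lifespan, for a function $\lam$ as follows.

\textup{(a)} If $a<1$, then $\om$ blows up at a finite time $T$, $\lam\le1$ is decreasing, and $\big|\frac{\lam(t)}{T-t}-|a-1|\big|\le\frac12|a-1|$.

\textup{(b)} If $a>1$, then $\om$ is global, $\|\om(t)\|_{H^1}=O(t^{-1})$, $\lam\ge1$ is increasing, and $\big|\frac{\lam(t)-1}{t}-|a-1|\big|\le\frac1{10}|a-1|$ for $t>0$. Hence $\big|\frac{\lam(t)}t-|a-1|\big|\le\frac12|a-1|$ for $t\ge\frac3{a-1}$.
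\end{thm}

\begin{remark}
The statements differ from those of \cite{Chen} in two details. Theorem \ref{thm:stability}(b) includes the endpoint $\gamma=\gamma(a)$. The last inequality of Theorem \ref{thm:weak}(b) appears in the arXiv version of \cite{Chen} without a restriction on $t$; one is necessary, because $\lam\ge1$.
\end{remark}

\begin{remark}
A solution on $[0,T)$ means a function that is locally bounded in time with values in $H^1$ and satisfies the time-integrated equation in $L^2$. Such solutions are unique and keep the Sobolev regularity of their data (Lemma \ref{lem:unique}). Their existence is part of our proof.
\end{remark}

\subsection{The main ideas and the outline of the proofs}

\subsubsection{Finding the profile without the flow}
After a rescaling of amplitude and time, \eqref{eq:DG} becomes an equation $W_\tau=F(W)$ whose steady states are self-similar profiles. In \cite{Chen} the profile is the limit of this flow as $\tau\to\infty$. Convergence is proved by differentiating the equation in time, which loses a derivative, so a weighted $H^2$ norm has to be propagated along the flow. This is the longest part of that proof. It uses a commutator formula for $[\sin x\,\partial_x,H]$, the Tricomi identity, a second round of linear and nonlinear estimates, and a limiting argument from \cite{CHH}.

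Two observations remove all of it. First, the weighted $H^1$ inequality that is needed anyway for stability says that $F$ points inward on a small sphere around $-\sin x$. This already forces $F$ to vanish inside the sphere. Second, a zero of $F$ solves a first order ODE whose coefficients are no rougher than the solution. Its second derivative can therefore be read off from the equation.

\subsubsection{Outline of the proofs}
There are four steps.

1. Prove the weighted $H^1$ inequality, only for perturbations that are trigonometric polynomials (Proposition \ref{prop:energy}).

2. Apply it at $-\sin x$. Brouwer's theorem gives a zero of each finite-dimensional truncation of $F$, and a weak limit of these zeros is $\om_a$.

3. Divide the differentiated profile equation by the velocity to get the bound in $X$.

4. Apply the same inequality to the truncated flow. At $\om_a$ this gives Theorem \ref{thm:stability}, and at $-\sin x$ it gives Theorem \ref{thm:weak}.

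Steps 2 and 3 are where we depart from \cite{Chen}. Galerkin approximation combined with Brouwer's theorem is the classical method for the stationary Navier--Stokes equations; see \cite{Lions,Temam}. Regularity is also extracted from a profile equation in \cite{HQWW,HQS1}. The coordinates, the norm $Y$ and the coercivity estimate of Section \ref{sec:lin} are due to Lei, Liu and Ren \cite{LLR}, as is the treatment of the nonlinear terms when $a=1$. We reprove their estimate by writing it as one summation by parts. From \cite{Chen} we keep the normalization of the rescaling, the perturbative use of that estimate, the use of oddness at $x=\pi$, and the two ODE arguments at that point. No result of these papers is assumed.

\medskip
\paragraph{\bf Organization of the paper}
Theorems \ref{thm:profile}, \ref{thm:stability} and \ref{thm:weak} are proved in Sections \ref{sec:profile}, \ref{sec:stability} and \ref{sec:weak}. The appendix recalls the standard proof of uniqueness and persistence of regularity.

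\medskip
\paragraph{\bf Notations}
We put
\[
\e=a-1,\qquad \bar\om=-\sin x,\qquad u_f(x)=\int_0^xHf,\qquad (p,q)_\rho=\frac1{4\pi}\int_{-\pi}^\pi pq\rho\,dx,
\]
and always assume $|\e|\le\frac12$. Thus $u_{\bar\om}=\sin x$ and $\|f\|_{\cH}=\|f_x\|_\rho$, where $\|\cdot\|_\rho$ is the norm of $L^2(\rho)$ given by $(\cdot,\cdot)_\rho$. The functions in $\cH$ with mean zero form the subspace $\cH_0$. The constant $C$ and the constants in $\les$ are absolute unless a subscript says otherwise.

\section{Construction of the self-similar profiles}\label{sec:profile}

\subsection{Dynamic rescaling formulation}

For $W\in H^1$ define
\[
F(W)=\big(HW+\e HW(0)\big)W-au_WW_x .
\]
Suppose that $W$ solves
\begin{equation}\label{eq:dyn}
W_\tau=F(W).
\end{equation}
Locally in time, $W$ is bounded in $H^1$ and Lipschitz in $L^2$, so $HW$ is continuous in $(x,\tau)$. Set
\begin{equation}\label{eq:rescale}
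c(\tau)=\e HW(0,\tau),\quad \lam=\exp\int_0^\tau c,\quad t=\int_0^\tau\lam,\quad \om(x,t)=\lam^{-1}W(x,\tau).
\end{equation}
Then $\om_t=\lam^{-2}(W_\tau-cW)$, so $\om$ solves \eqref{eq:DG} with the same initial data. Note that $d\lam/dt=c$. In particular, a zero $W$ of $F$ gives the self-similar solution $W/(1+ct)$.

We collect some elementary facts. For $f\in H^1$ and $g\in\cH$,
\begin{equation}\label{eq:basic}
\begin{aligned}
\|Hf\|_{L^\infty}+\|u_f\rho^{1/2}\|_{L^\infty}+\|f-f(0)\|_\rho+\|Hf-Hf(0)\|_\rho&\les\|f\|_{H^1},\\
\|g\|_{H^1}+\|g\rho^{1/2}\|_{L^\infty}&\les\|g\|_{\cH}.
\end{aligned}
\end{equation}
The first line follows from the Sobolev and Hardy inequalities, and the second from $|g(x)|\le|\sin\frac x2|\int|g_x|\rho^{1/2}$. If $f$ is odd, then $u_f$ is odd and periodic, so it vanishes at both $0$ and $\pi$. Hence
\begin{equation}\label{eq:odd}
|u_f(x)|\les\|f\|_{H^1}|\sin x|\qquad\text{for odd }f.
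\end{equation}

The map $F$ preserves oddness. It also preserves mean zero, because $-\int u_WW_x=\int WHW=0$. By \eqref{eq:basic},
\begin{equation}\label{eq:Fbound}
\|F(W)\|_{L^2}\les\|F(W)\|_\rho\les\|W\|_{H^1}^2\qquad\text{if }W(0)=0 .
\end{equation}
Weak convergence of $W_n$ in $H^1$ implies uniform convergence of $W_n$, $HW_n$ and $u_{W_n}$. Therefore
\begin{equation}\label{eq:weak}
W_n\rightharpoonup W\text{ in }H^1\quad\Longrightarrow\quad F(W_n)\rightharpoonup F(W)\text{ in }L^2 .
\end{equation}
Finally, on any interval where $W\in H^2_{loc}$ we have
\begin{equation}\label{eq:Fx}
\partial_xF(W)=R(W,W)-au_WW_{xx},\qquad R(f,g)=g\,Hf_x-\e\big(Hf-Hf(0)\big)g_x,
\end{equation}
and \eqref{eq:basic} gives
\begin{equation}\label{eq:R}
\|R(f,g)\|_\rho\les\|f\|_{H^1}\|g\|_{\cH},\qquad \|R(f,\bar\om)\|_\rho\les\|f\|_{H^1}.
\end{equation}

\subsection{Coordinates and linearization}\label{sec:lin}

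The functions $\sin(k+\frac12)x$ and $\cos(k+\frac12)x$, $k\ge0$, form an orthogonal basis of $L^2(-\pi,\pi)$. So each $f\in\cH_0$ determines complex numbers $b_k$ with $\sum_{k\ge0}|b_k|^2=\|f\|_{\cH}^2$ and
\[
f_x=2\sin\frac x2\,\im\sum_{k\ge0}b_ke^{i(k+\frac12)x}=\re b_0+\re\sum_{k\ge1}(b_k-b_{k-1})e^{ikx}.
\]
The conditions $\int f_x=0$, $\int f=0$ and $f(0)=0$ give, in turn,
\begin{equation}\label{eq:coord}
b_0=i\beta\ \ (\beta\in\mathbb R),\qquad f=\im\sum_{k\ge1}\frac{b_k-b_{k-1}}ke^{ikx},\qquad \beta=\sum_{k\ge1}\frac{\im b_k}{k(k+1)}.
\end{equation}
Conversely, these formulas define an element of $\cH_0$ for every $(b_k)_{k\ge1}\in\ell^2$. We give $\cH_0$ the norm $\|f\|_Y^2=\sum_{k\ge1}|b_k|^2$ and the associated real inner product. Since $|\beta|\le\|f\|_Y$,
\begin{equation}\label{eq:equiv}
\|f\|_Y\le\|f\|_{\cH}\le\sqrt2\,\|f\|_Y .
\end{equation}
The function $f$ is odd exactly when all $b_k$ are real, and then $\|f\|_Y=\|f\|_{\cH}$. For example, $F(\bar\om)=-\e(\sin x-\frac12\sin2x)$ has the single nonzero coordinate $b_1=-\e$, so
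\begin{equation}\label{eq:error}
\|F(\bar\om)\|_Y=|\e| .
\end{equation}

Let $P_N$ be the $Y$-orthogonal projection that keeps $b_1,\dots,b_N$. It preserves oddness, and its range $V_N$ consists of trigonometric polynomials. By \eqref{eq:coord}, the only Fourier coefficient of frequency at most $N$ that $P_N$ can change is that of $\cos x$. We therefore use the test functions
\[
\cD=\{1,\ \sin x\}\cup\{\cos kx,\ \sin kx:\ k\ge2\}.
\]
They have two properties, the second because $\cos x\notin L^2(\rho)$.
\begin{itemize}
\item[(D1)] If $\phi\in\cD$ has frequency at most $N$, then $\int\phi\,P_Nf=\int\phi f$ for all $f\in\cH_0$.
\item[(D2)] If $f\in L^2(\rho)$ and $\int\phi f=0$ for all $\phi\in\cD$, then $f=0$.
\end{itemize}

For $w\in V_N$ with coordinates $b_k$ and $b_0=i\beta$, put
\begin{equation}\label{eq:h}
h=w_x-\beta\sin x=2\sin\frac x2\,\im\sum_{k\ge1}b_ke^{i(k+\frac12)x}.
\end{equation}
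Then $\|h\|_\rho=\|w\|_Y$, and $\la f,w\ra_Y=(f_x,h)_\rho$ for all $f\in\cH_0$. When $a=1$, the linearization of $\partial_xF$ at $\bar\om$ is
\[
\cL w=-\sin x\,(1+\partial_x^2)(w+u_w).
\]

\begin{lem}[Lei, Liu and Ren]\label{lem:coercive}
For $w\in V_N$ we have $(\cL w,h)_\rho\le-\frac38\|w\|_Y^2$.
\end{lem}

\begin{proof}
Let $m_k=(k-1)(1-k^{-2})$. The map $w\mapsto u_w$ multiplies the Fourier coefficient of frequency $k\ne0$ by $-1/|k|$. So \eqref{eq:coord} and \eqref{eq:h} give the finite sums
\[
\begin{aligned}
-(1+\partial_x^2)(w+u_w)&=\text{const}+\im\sum_{k\ge2}m_k(b_k-b_{k-1})e^{ikx},\\
h\cot\frac x2&=\im\Big(b_1e^{ix}+\sum_{k\ge2}(b_k+b_{k-1})e^{ikx}\Big).
\end{aligned}
\]
Since $\rho\sin x=2\cot\frac x2$ and $m_1=0$, Parseval's identity yields
\[
(\cL w,h)_\rho=\frac12\sum_{k\ge2}m_k\big(|b_k|^2-|b_{k-1}|^2\big)=-\frac12\sum_{k\ge1}(m_{k+1}-m_k)|b_k|^2 .
\]
It remains to note that $m_{k+1}-m_k\ge1-(k+1)^{-2}\ge\frac34$.
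\end{proof}

\subsection{The weighted $H^1$ estimate}

Call a pair $(g,w)\in X\times\cH_0$ \emph{admissible} if $g=0$, or if $g$ and $w$ are both odd.

\begin{prop}\label{prop:energy}
There is an absolute constant $\delta_0\in(0,\frac12)$ with the following property. Let $(g,w)$ be admissible, with $w\in V_N$ for some $N$. Then $F(\bar\om+g+w)\in\cH_0$. If moreover $\theta:=|\e|+\|g\|_X+\|w\|_Y\le\delta_0$, then
\begin{equation}\label{eq:energy}
\big\la F(\bar\om+g+w)-F(\bar\om+g),\,w\big\ra_Y\le-\tfrac13\|w\|_Y^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $|\sin x|\rho^{1/2}=2\cos\frac x2$ on $(-\pi,\pi)$, estimate \eqref{eq:odd} gives
\begin{equation}\label{eq:ugxx}
\|u_f\,g_{xx}\|_\rho\les\|f\|_{H^1}\|g\|_X\qquad\text{for odd }f.
\end{equation}

Let $W=\bar\om+g+w$. The function $F(W)$ has mean zero and vanishes at $0$. Its derivative on $(-\pi,\pi)$ lies in $L^2(\rho)$ by \eqref{eq:basic}, \eqref{eq:Fx}, \eqref{eq:R} and \eqref{eq:ugxx}. It has no jump at $\pm\pi$. This is clear if $g=0$. Otherwise $W$ is odd, so $u_WW_x/\sin x\in L^2$, and the one-sided limits of $u_WW_x$ at $\pm\pi$ must vanish. Hence $F(W)\in\cH_0$.

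Expanding \eqref{eq:Fx}, we get
\[
\partial_x\big[F(W)-F(\bar\om+g)\big]=\cL w-v\,w_{xx}+r,
\]
where $v=\e\sin x+au_{g+w}$ and
\[
\begin{aligned}
r={}&\e\big[(1-\cos x)w_x+(Hw-Hw(0))\cos x-u_w\sin x\big]\\
&+R(g+w,w)+R(w,g)-au_wg_{xx}.
\end{aligned}
\]
By \eqref{eq:basic}, \eqref{eq:R}, \eqref{eq:equiv} and \eqref{eq:ugxx},
\[
\|r\|_\rho\les\theta\|w\|_Y,\qquad \|v_x\|_{L^\infty}+\|v\rho^{1/2}\|_{L^\infty}\les\theta .
\]
With $h$ as in \eqref{eq:h}, we have $w_{xx}=h_x+\beta\cos x$, and $\rho h^2$ is smooth and periodic. Using $\rho_x=-\rho\cot\frac x2$, we integrate by parts:
\[
|(vw_{xx},h)_\rho|=\Big|\tfrac12\big((v\cot\tfrac x2-v_x)h,\,h\big)_\rho+\beta\,(v\cos x,h)_\rho\Big|\les\theta\|w\|_Y^2 .
\]
By Lemma \ref{lem:coercive}, the left side of \eqref{eq:energy} is thus at most $(-\frac38+C\theta)\|w\|_Y^2$. Choose $\delta_0$ with $C\delta_0\le\frac1{24}$.
\end{proof}

After decreasing $\delta_0$, we may also assume that
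\begin{equation}\label{eq:small}
\|f\|_{L^\infty}+\|Hf\|_{L^\infty}<\tfrac1{10}\qquad\text{whenever }f\in\cH_0,\ \|f\|_Y\le\delta_0 .
\end{equation}

\subsection{Existence of the profile}

For $a=1$ take $\om_1=\bar\om$ and $c_1=0$. Now let $0<4|\e|\le\delta_0$. Let $B_N$ be the closed ball of radius $3|\e|$ in the odd subspace of $V_N$, and consider on it the quadratic vector field $\Phi_N(w)=P_NF(\bar\om+w)$. By \eqref{eq:error} and Proposition \ref{prop:energy} with $g=0$,
\[
\la\Phi_N(w),w\ra_Y\le-\tfrac13\|w\|_Y^2+|\e|\,\|w\|_Y=0\qquad\text{on }\partial B_N .
\]
Hence $\Phi_N$ has a zero $g_N\in B_N$. Indeed, otherwise Brouwer's theorem would give a fixed point of the map $3|\e|\Phi_N/\|\Phi_N\|_Y$, and this would be a point of $\partial B_N$ with $\la\Phi_N(w),w\ra_Y>0$.

A subsequence of $g_N$ converges weakly in $\cH$ to an odd function $g$ with
\begin{equation}\label{eq:g}
\|g\|_{\cH}\le3|\e| .
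\end{equation}
Put $\om_a=\bar\om+g$. For $\phi\in\cD$ and large $N$, property (D1) gives $\int\phi F(\bar\om+g_N)=0$. By \eqref{eq:weak}, $\int\phi F(\om_a)=0$. By \eqref{eq:Fbound} and (D2), $F(\om_a)=0$. So $\om_a/(1+c_at)$ solves \eqref{eq:DG}, where $c_a=\e H\om_a(0)$.

By \eqref{eq:g} we have $\|H\om_a-\cos x\|_{L^\infty}\les|\e|$, and \eqref{eq:small} gives $|H\om_a(\pi)+1|<\frac1{10}$. Therefore
\[
c_a=\e+O(\e^2),\qquad \alpha(a)=\e\,\frac{H\om_a(0)-H\om_a(\pi)}{aH\om_a(\pi)}=-2\e+O(\e^2).
\]
For small $\delta_1$ these are the bounds on $c_a$ and $\alpha(a)$ in Theorem \ref{thm:profile}.

\subsection{Regularity of the profile}

Write $U=u_{\om_a}=\sin x+u_g\in H^2$. By \eqref{eq:odd} and \eqref{eq:g}, we have $|U|\ge\frac12|\sin x|$ if $\delta_1$ is small. So the equation $F(\om_a)=0$ reads
\begin{equation}\label{eq:ODE}
\om_{a,x}=q\,\om_a,\qquad q=\frac{c_a+U_x}{aU},\qquad 0<|x|<\pi .
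\end{equation}

\subsubsection{The bound in $X$}
By \eqref{eq:ODE}, $\om_a$ is in $H^2_{loc}$ on $0<|x|<\pi$. There we subtract \eqref{eq:Fx} for $\bar\om$ from \eqref{eq:Fx} for $\om_a$, and obtain
\[
aUg_{xx}=\partial_xF(\bar\om)+R(\om_a,g)+R(g,\bar\om)-au_g\sin x .
\]
By \eqref{eq:error}, \eqref{eq:R}, \eqref{eq:basic} and \eqref{eq:g}, the right side has norm at most $C|\e|$ in $L^2(\rho)$. Since $|U|\rho^{1/2}\ge\cos\frac x2$, it follows that $\|g_{xx}\cos\frac x2\|_{L^2}\les|\e|$. The function $g_x$ is even and so has no jump at $0$. Thus $g\in X$ and $\|g\|_X\les|\e|$, which completes the proof of \eqref{eq:err}.

\subsubsection{H\"older regularity}
As $\om_a$ is odd and not identically zero, the linear equation \eqref{eq:ODE} shows that it has no zero in $(0,\pi)$. Since $U\in H^2\subset C^{1,1/2}$, $U(\pi)=0$ and $U_x(\pi)\ne0$,
\[
q(x)=\frac{1+\alpha(a)}{x-\pi}+O\big(|x-\pi|^{-1/2}\big)\qquad\text{as }x\uparrow\pi .
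\]
The error term is integrable. Hence \eqref{eq:ODE} gives, for some $K\ne0$,
\[
\om_a(x)\sim K(\pi-x)^{1+\alpha(a)},\qquad \om_{a,x}(x)\sim-K(1+\alpha(a))(\pi-x)^{\alpha(a)}\qquad\text{as }x\uparrow\pi .
\]
If $a>1$, the first relation shows that $\om_a\notin C^\alpha$ for $\alpha>1+\alpha(a)$. If $a<1$, then $\alpha(a)>0$. The even function $\om_{a,x}$ is continuous on $(-\pi,\pi)$ because $g\in X$, and it tends to $0$ at $\pm\pi$. So $\om_a\in C^1(S^1)$, while the second relation shows that $\om_a\notin C^{1,\alpha}$ for $\alpha>\alpha(a)$. Theorem \ref{thm:profile} is proved. \qed

\section{Stability of the self-similar profiles}\label{sec:stability}

\subsection{Stability analysis}

The next proposition serves for both Theorem \ref{thm:stability} and Theorem \ref{thm:weak}.

\begin{prop}\label{prop:flow}
Let $(g,w_0)$ be admissible, put $\mu=3\|F(\bar\om+g)\|_Y$, and suppose that
\begin{equation}\label{eq:hyp}
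|\e|+\|g\|_X+\max(\|w_0\|_Y,\mu)<\delta_0 .
\end{equation}
Then \eqref{eq:dyn} has a global solution $W=\bar\om+g+w$ with $w(0)=w_0$, $w(\tau)\in\cH_0$ and
\begin{equation}\label{eq:decay}
\|w(\tau)\|_Y\le e^{-\tau/3}\|w_0\|_Y+(1-e^{-\tau/3})\mu\qquad\text{for all }\tau\ge0 .
\end{equation}
If $w_0$ is odd, so is $W$.
\end{prop}

\begin{proof}
Solve the quadratic ODE
\[
\frac{d}{d\tau}w_N=P_NF(\bar\om+g+w_N),\qquad w_N(0)=P_Nw_0,
\]
in $V_N$, or in its odd subspace if $w_0$ is odd. As long as $|\e|+\|g\|_X+\|w_N\|_Y\le\delta_0$, Proposition \ref{prop:energy} gives
\[
\frac12\frac d{d\tau}\|w_N\|_Y^2\le-\frac13\|w_N\|_Y^2+\frac\mu3\|w_N\|_Y ,
\]
so $w_N$ satisfies \eqref{eq:decay}. By \eqref{eq:hyp} and continuity, $w_N$ is global and satisfies \eqref{eq:decay} for all $\tau$.

For $\phi\in\cD$ and large $N$, property (D1) gives
\begin{equation}\label{eq:tested}
\int_{S^1}\phi\,\big(w_N(\tau)-w_0\big)=\int_0^\tau\!\!\int_{S^1}\phi\,F(\bar\om+g+w_N).
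\end{equation}
By \eqref{eq:Fbound}, these functions of $\tau$ are Lipschitz uniformly in $N$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which they converge for all $\phi\in\cD$ and $\tau\ge0$. By (D2), for each $\tau$ the bounded sequence $w_N(\tau)$ then has only one weak limit point in $\cH_0$. So it converges weakly to some $w(\tau)$, which inherits \eqref{eq:decay} and, in the odd case, oddness.

Put $W=\bar\om+g+w$. By \eqref{eq:weak} and dominated convergence we can pass to the limit in \eqref{eq:tested}. Thus $w(\tau)-w_0-\int_0^\tau F(W)$ is orthogonal to $\cD$. It lies in $L^2(\rho)$ by \eqref{eq:Fbound}, so it vanishes by (D2).
\end{proof}

\subsection{Rescaling}\label{sec:rescale}

Let $W$ be given by Proposition \ref{prop:flow}, and define $c,\lam,t,\om$ by \eqref{eq:rescale}. By Lemma \ref{lem:unique}, $\om$ is the only solution of \eqref{eq:DG} with data $W(0)$. Since $\|W-\bar\om\|_Y<\delta_0$, estimate \eqref{eq:small} gives
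\begin{equation}\label{eq:c}
|c-\e|\le\tfrac1{10}|\e|,\qquad \tfrac9{10}\lam^{-1}\le\|\om\|_{L^\infty}\les\|\om\|_{H^1}\les\lam^{-1}.
\end{equation}

If $a<1$, then $\lam$ decreases to $0$ exponentially in $\tau$. So $T=\int_0^\infty\lam\,d\tau$ is finite, and $\|\om(t)\|_{L^\infty}\to\infty$ as $t\to T$. If $a>1$, then $\lam$ increases, $t\ge\tau$, and $\om$ is global. Regarding $c$ as a function of $t$ and integrating $d\lam/dt=c$, we find
\begin{equation}\label{eq:lam}
\frac{\lam(t)}{T-t}=\frac1{T-t}\int_t^T|c|\,dt'\quad(a<1),\qquad
\frac{\lam(t)-1}{t}=\frac1t\int_0^tc\,dt'\quad(a>1).
\end{equation}
By \eqref{eq:c}, both averages lie within $\frac1{10}|\e|$ of $|\e|$. The first, at $t=0$, gives $T\ge\frac{10}{11|\e|}$. The second gives $\lam\ge1+\frac9{10}\e t$, and hence $\|\om(t)\|_{H^1}=O(t^{-1})$.

\subsection{Proof of Theorem \ref{thm:stability}}

Take $g=\om_a-\bar\om$ and $w_0=\om_0-\om_a$. Both are odd, and $\mu=0$. By \eqref{eq:err}, the left side of \eqref{eq:hyp} is at most $C\delta_2+\delta_3$. Choose $\delta_2<\min(\delta_1,\frac1{20})$ and $\delta_3$ so that this is less than $\delta_0$. Proposition \ref{prop:flow} gives
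\begin{equation}\label{eq:conv}
\|W(\tau)-\om_a\|_{\cH}\le e^{-\tau/3}\|\om_0-\om_a\|_{\cH}.
\end{equation}
In particular $c(\tau)\to c_a$. The claims on blowup, lifespan, decay and the limits of $\lam$ now follow from Section \ref{sec:rescale}.

\subsubsection{Convergence estimates}
By \eqref{eq:c} we have $|\log\lam|\le\frac{11}{10}|\e|\tau$. Since $|\e|<\frac1{20}$,
\[
\Big(1+\frac1{4|\e|}\Big)|\log\lam|\le\frac{11}{10}\Big(|\e|+\frac14\Big)\tau\le\frac\tau3,
\qquad\text{so}\qquad
\lam^{-1}e^{-\tau/3}\le\exp\Big(-\frac{|\log\lam|}{4|\e|}\Big).
\]
Dividing \eqref{eq:conv} by $\lam$ gives the convergence estimates in (a) and (b).

\subsubsection{Growth of $\om_x(\pi,t)$}
Let $a>1$. Then $\gamma(a)=-H\om_a(\pi)/H\om_a(0)=1+O(\e)$. Suppose that $\om_0\in H^s$ with $s>\frac32$. By Lemma \ref{lem:unique}, $\om$ is locally bounded in time in $H^s$, which embeds in $C^1$. Both $\om$ and $u$ vanish at $\pi$. Divide the time-integrated form of \eqref{eq:DG} by $x-\pi$ and let $x\to\pi$. This gives $\partial_t\om_x(\pi,t)=-\e u_x(\pi,t)\,\om_x(\pi,t)$. Since $u_x\,dt=HW\,d\tau$,
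\[
\om_x(\pi,t)=\om_{0,x}(\pi)\exp\Big(-\e\int_0^\tau HW(\pi,\tau')\,d\tau'\Big).
\]
By \eqref{eq:conv}, the exponent equals $\gamma(a)c_a\tau+O(\e)$, and $\log\lam=c_a\tau+O(\e)$. Hence, for $0<\gamma\le\gamma(a)$,
\[
|\om_x(\pi,t)|\gtrsim\lam^{\gamma(a)}|\om_{0,x}(\pi)|\ge\big(\tfrac9{10}\e t\big)^{\gamma}|\om_{0,x}(\pi)| .
\]
Theorem \ref{thm:stability} is proved. \qed

\begin{remark}
If $\om_0$ is itself a self-similar profile, then $W(\tau)$ is a multiple of $\om_0$ lying in $\bar\om+\cH$. Since $\bar\om\notin\cH$, this forces $W\equiv\om_0$, and \eqref{eq:conv} gives $\om_0=\om_a$. So for $a$ near $1$ our profile is the one constructed in \cite{Chen}.
\end{remark}

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

Let $\delta_4=\delta_0/6$ and $\delta_5=\delta_0/2$. Take $g=0$ and $w_0=\om_0-\bar\om\in\cH_0$. By \eqref{eq:error}, $\mu=3|\e|<\delta_5$, so \eqref{eq:hyp} holds. Proposition \ref{prop:flow} and \eqref{eq:equiv} give
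\[
\|W(\tau)+\sin x\|_{\cH}\le\sqrt2\,\max(\|w_0\|_Y,\mu)<2\delta_5 .
\]
Dividing by $\lam$ gives the estimate on $\om$. Statements (a) and (b) were proved in Section \ref{sec:rescale}. \qed

\appendix
\section{Uniqueness and persistence of regularity}

The following facts are standard; see \cite{OSW} and \cite[Section 3]{HQS2}. We include a proof for completeness.

\begin{lem}\label{lem:unique}
Let $\om$ be a solution of \eqref{eq:DG} that is bounded in $H^1$ on $[0,T]$. Then it is the only such solution with its initial data $\om_0$. If $\om_0\in H^s$ with $s\ge1$, then $\om$ is bounded in $H^s$ on $[0,T]$.
\end{lem}

\begin{proof}
Let $\tilde\om$ be another such solution and $d=\om-\tilde\om$. Since $\|u_d\|_{L^\infty}\les\|d\|_{L^2}$,
\[
\frac12\frac d{dt}\|d\|_{L^2}^2=\int\Big[\big(1+\tfrac a2\big)d\,H\om+\tilde\om\,Hd-au_d\,\tilde\om_x\Big]d
\les\big(\|\om\|_{H^1}+\|\tilde\om\|_{H^1}\big)\|d\|_{L^2}^2 .
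\]
Gronwall's inequality gives $d=0$.

Let $\Lambda^s$ be the Fourier multiplier $\la k\ra^s=(1+k^2)^{s/2}$. For $s\ge1$, the mean value theorem gives $|l|\,|\la j+l\ra^s-\la l\ra^s|\les_s|j|(\la j\ra^s+\la l\ra^s)$. Also $\la j+l\ra^s\les_s\la j\ra^s+\la l\ra^s$. Young's convolution inequality therefore yields
\[
\|[\Lambda^s,u_f]f_x\|_{L^2}+\|fHf\|_{H^s}\les_s\|\hat f\|_{\ell^1}\|f\|_{H^s}\les\|f\|_{H^1}\|f\|_{H^s}.
\]
Let $\om^n$ solve the projection of \eqref{eq:DG}, and of its data, onto frequencies $|k|\le n$. The last estimate and one integration by parts give
\[
\frac d{dt}\|\om^n\|_{H^s}^2\les_s\|\om^n\|_{H^1}\|\om^n\|_{H^s}^2 .
\]
The case $s=1$ bounds $\om^n$ in $H^1$ on a time interval whose length depends only on an upper bound for $\|\om_0\|_{H^1}$. The general case then bounds $\om^n$ in $H^s$ on the same interval. As in Proposition \ref{prop:flow}, now testing against the whole trigonometric system, a subsequence converges weakly to a solution. By uniqueness this solution is $\om$. Since $\om$ is bounded in $H^1$, finitely many such steps cover $[0,T]$.
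\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} A.~Castro and D.~C\'ordoba, \emph{Infinite energy solutions of the surface quasi-geostrophic equation}, Adv. Math. \textbf{225} (2010), 1820--1829.

\bibitem{Chen} J.~Chen, \emph{On the slightly perturbed De Gregorio model on $S^1$}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 1843--1869; arXiv:2010.12700.

\bibitem{CHH} J.~Chen, T.~Y. Hou and D.~Huang, \emph{On the finite time blowup of the De Gregorio model for the 3D Euler equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 1282--1350.

\bibitem{CLM} P.~Constantin, P.~D. Lax and A.~Majda, \emph{A simple one-dimensional model for the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 715--724.

\bibitem{DG} S.~De Gregorio, \emph{On a one-dimensional model for the three-dimensional vorticity equation}, J. Stat. Phys. \textbf{59} (1990), 1251--1263.

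\bibitem{EJ} T.~M. Elgindi and I.-J. Jeong, \emph{On the effects of advection and vortex stretching}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 1763--1817.

\bibitem{HQS1} T.~Y. Hou, X.~Qin and P.~Song, \emph{The periodic generalized Constantin--Lax--Majda equation I: Steady states and rescaled profiles}, arXiv:2611.36518 (2026).

\bibitem{HQS2} T.~Y. Hou, X.~Qin and P.~Song, \emph{The periodic generalized Constantin--Lax--Majda equation II: Global regularity and singularity formation}, arXiv:2611.36523 (2026).

\bibitem{HL} D.~Huang and X.~Li, \emph{Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model}, arXiv:2611.37084 (2026).

\bibitem{HQWW} D.~Huang, X.~Qin, X.~Wang and D.~Wei, \emph{Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2305.05895.

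\bibitem{JSS} H.~Jia, S.~Stewart and V.~\v Sver\'ak, \emph{On the De Gregorio modification of the Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1269--1304.

\bibitem{LLR} Z.~Lei, J.~Liu and X.~Ren, \emph{On the Constantin--Lax--Majda model with convection}, Comm. Math. Phys. \textbf{375} (2020), 765--783; arXiv:1811.09754.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{LSS} P.~M. Lushnikov, D.~A. Silantyev and M.~Siegel, \emph{Collapse versus blow-up and global existence in the generalized Constantin--Lax--Majda equation}, J. Nonlinear Sci. \textbf{31} (2021), article 82.

\bibitem{OSW} H.~Okamoto, T.~Sakajo and M.~Wunsch, \emph{On a generalization of the Constantin--Lax--Majda equation}, Nonlinearity \textbf{21} (2008), 2447--2461.

\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

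\end{thebibliography}

\end{document}
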